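\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE From Quaternions to the Dirac Equation:}\\[6pt]
Deriving the Smallest Unitary Feynman Checkerboard\\
in 3+1 Dimensions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
A particle that turns at every vertex of the 4-dimensional HyperDiamond
lattice, with real weights read off from quaternion multiplication,
conserves probability exactly and has one Dirac cone and no other
low-energy modes. Its four spinor components are its four directions of
motion. In gauge and Higgs backgrounds it converges to the Dirac equation
at second order. Two of its steps reach six sites. I prove that no unitary
Dirac walk on any lattice reaches fewer, and that every four-component
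Dirac walk with six sites is this checkerboard, up to a stretching of the
axes.

\medskip\noindent
Chapter 1 - Introduction.\\
Chapter 2 - From Quaternions to Dirac Matrices.\\
Chapter 3 - HyperDiamond Feynman Checkerboards.\\
Chapter 4 - Mass = Difference between Even and Odd Turns.\\
Chapter 5 - Charge = Transport along Links.\\
Chapter 6 - Six Neighbors = HyperDiamond.\\
Chapter 7 - Narrow Energy Bands.
\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction.}

In \emph{From Sets to Quarks} (hep-ph/9708379), F.~D. Smith based a model
of particle physics on a Feynman Checkerboard with quaternion weights on the
HyperDiamond lattice. That checkerboard does not have a Dirac limit
(Appendix A). Here I construct one that does, and I derive both the lattice
and the rule from a minimality condition.

\subsection{Weights and Energies.}

Set $\hbar=c=1$. In each time step $\eps$ the particle moves by $hv_a$,
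where $h=\sqrt3\,\eps$ and
\[
v_0=(1,1,1),\quad v_1=(1,-1,-1),\quad v_2=(-1,1,-1),\quad v_3=(-1,-1,1).
\]

It must turn at every vertex. A turn keeps one velocity component and
reverses the other two. The component that is kept is the \emph{type} of the
turn.

The weight of a path is the product of the following real numbers, with
signs given by (\ref{Ly}) and (\ref{rule}):
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|c|}
\hline
 & \text{straight} & \text{type 1} & \text{type 2} & \text{type 3}\\ \hline
\text{even times} & 0 & \pm r/\rho & \pm 1/\rho & \pm 1/(r\rho)\\
\text{odd times} & 0 & \pm 1/(r\rho) & \pm 1/\rho & \pm r/\rho\\ \hline
\end{array}
\end{equation}
Here $r\ge1$ and $\rho>0$ are fixed by the mass $m$:
\begin{equation}\label{rho}
\rho^2=r^2+1+r^{-2}=\frac{3}{\cos2\eps m},\qquad 0\le 2\eps m<\frac\pi2 .
\end{equation}
For $m=0$ every turn has weight $\pm1/\sqrt3$.

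The results are these.

\begin{enumerate}
\item The evolution is exactly unitary, and its whole spectrum is given by
\begin{equation}\label{shell}
\cos2\eps\omega=\cos2\eps m\cdot
\frac{\cos2hk_1+\cos2hk_2+\cos2hk_3}{3}.
\end{equation}
There is one Dirac cone and no other low-energy mode (Theorem~\ref{cone}).

\item In any smooth Yang-Mills field, and with any smooth mass matrix, the
path sum converges to the Dirac equation with error $O(\eps^2)$
(Theorem~\ref{limit}).

\item A unitary Dirac walk in three space dimensions, on any lattice and with
any number of components, reaches at least six sites. Two steps of
(\ref{table}) reach exactly six. With six sites and four components, the
massless walk is unique up to a stretching of the axes (Theorem~\ref{six}).

\item A variant of period four keeps the single cone and has an arbitrarily
narrow band of energies (Theorem~\ref{band}).
\end{enumerate}

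\subsection{Earlier Checkerboards and Walks.}

Feynman said in his Nobel lecture that he had failed to find a simple path
amplitude in $3+1$ dimensions from which the four components and the Dirac
matrices would follow. Skopenkov and Ustinov (arXiv:2007.12879) describe
the 4-dimensional checkerboard as a long-standing open problem.

The closest work is that of Foster and Jacobson (arXiv:1610.01142). They use
the HyperDiamond lattice of Finkelstein and collaborators, and they found
that the links must be three times as fast as light. I use their geometry.
Their bend amplitudes $\pm i/\sqrt3$ also form, up to phases, the same
matrix as my massless turns. Their rule lets the particle go straight as
well, and it is not unitary: it avoids doubling because almost all of its
modes decay.

Bialynicki-Birula (hep-th/9304070) found unitary Weyl and Dirac walks on the
body-centered cubic lattice. D'Ariano and Perinotti (Phys.\ Rev.\ A 90,
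062106) derived such walks from an assumption of isotropy.

Gupta and Short (arXiv:2601.15885) analyze the extra low-energy modes of the
conventional walk. Their new walks remove the doublers, but some extraneous
low-energy solutions remain.

Kerstan and Hegemann (arXiv:2612.37606) obtain a mass gap from a palindromic
product of shifts, and remove doublers with a further Wilson-type factor.
Hammer, P\"otz and Arnold (arXiv:1309.3452) obtain a single cone from a
staggered difference scheme, which conserves a modified norm.

\begin{center}\footnotesize
\begin{tabular}{|l|c|c|c|}
\hline
Model & Sites per step & Unitary & Extra low-energy modes\\ \hline
Foster-Jacobson & 4 & no & none\\
Bialynicki-Birula & 8 & yes & present\\
Gupta-Short & up to 27 & yes & some remain\\
Kerstan-Hegemann & 14, before Wilson factor & yes & removed by Wilson factor\\
Rule (\ref{table}) & 4 (6 in two steps) & yes & none\\ \hline
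\end{tabular}
\end{center}

So a single cone is not new in itself. What is new, as far as I know, is to
have it together with exact unitarity, four links, and real scalar weights,
with no Wilson term. The lower bound and the uniqueness theorem, which
assume no lattice symmetry, are also new as far as I know.

\subsection{Particle Masses and Force Constants.}

I do not derive particle masses or force strengths. Theorem~\ref{limit}
realizes every Hermitian mass matrix and every gauge coupling, so this
checkerboard does not fix them. Smith's values of 130 GeV for the top quark
and 146 GeV for the Higgs boson disagree with the measured values, about
173 GeV and 125 GeV.

All gauge and Higgs fields here are classical backgrounds, and the exact
lattice gauge symmetry is vector-like.

\subsection{Outline of Chapters.}

{\bf Chapter 2} builds velocities and Dirac matrices from quaternions.

{\bf Chapter 3} defines the path sum and computes two steps exactly.

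{\bf Chapter 4} finds the spectrum.

{\bf Chapter 5} proves the continuum limit.

{\bf Chapter 6} proves minimality and uniqueness.

{\bf Chapter 7} narrows the energy band.

{\bf Appendix A} compares the rule with Smith's.

\section{From Quaternions to Dirac Matrices.}

Let $e_0=1,e_1,e_2,e_3$ be the quaternion units. Identify ${\bf R}^3$ with
the imaginary quaternions, so that $yz=-y\cdot z+y\times z$.

Let $L_q$ and $R_q$ be the real $4\times4$ matrices of left and right
multiplication by $q$, and write $L_j=L_{e_j}$, $R_j=R_{e_j}$. They act on
${\bf C}^4$. The letter $i$ always denotes the ordinary complex unit.

Every $L$ commutes with every $R$. For imaginary $y$ and $z$, the matrices
$L_y$ and $R_y$ are skew, and
\[
L_yL_z+L_zL_y=R_yR_z+R_zR_y=-2\,y\cdot z .
\]
Explicitly,
\begin{equation}\label{Ly}
L_y=\begin{pmatrix}
0&-y_1&-y_2&-y_3\\ y_1&0&-y_3&y_2\\ y_2&y_3&0&-y_1\\ y_3&-y_2&y_1&0
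\end{pmatrix}.
\end{equation}

\subsection{Velocities.}

The matrices $V_j=-L_jR_j$ are diagonal:
\begin{gather*}
V_1={\rm diag}(1,1,-1,-1),\qquad V_2={\rm diag}(1,-1,1,-1),\\
V_3={\rm diag}(1,-1,-1,1).
\end{gather*}
The $a$-th diagonal entries of $V_1,V_2,V_3$ are the coordinates of $v_a$.
The entries $\pm y_j$ of (\ref{Ly}) sit at the turns of type $j$.

$L_j$ commutes with $V_j$ and anticommutes with the other two $V$'s.

\subsection{Dirac Matrices.}

Fix a unit imaginary quaternion $u$, and put
\[
\alpha_j=-L_uR_j .
\]
These matrices are real and symmetric. They anticommute and have square 1.
They also anticommute with $L_z$ whenever $z\perp u$.

So for a unit vector $w\perp u$, the matrices $\alpha_j$ and $\beta=iL_w$
are Dirac matrices. This is the classical Majorana representation.

Since $L_u^{-1}L_jL_u=2u_jL_u-L_j$, we have
\begin{equation}\label{avg}
V_j+L_u^{-1}V_jL_u=2u_j\,\alpha_j .
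\end{equation}
The velocities before and after a turn are two commuting triples, but their
averages anticommute. This is how spin arises from paths.

\section{HyperDiamond Feynman Checkerboards.}

\subsection{The Lattice.}

The HyperDiamond lattice is generated by the four links
\[
\ell_a=(\eps,\;h_1v_{a1},\;h_2v_{a2},\;h_3v_{a3}),\qquad a=0,1,2,3 .
\]
In Chapters 4 and 5 all $h_j$ equal $h=\sqrt3\,\eps$.

\emph{Level} $n$ is the set of vertices at time $n\eps$. The even levels form
the lattice generated by the six vectors $(2\eps,\pm2h_je_j)$, which is a
scaled $D_4$. The odd levels are a translate of it.

\subsection{The Path Sum.}

Let $\psi(X)_a$ be the amplitude to arrive at the vertex $X$ along link $a$.

Choose a unit imaginary quaternion $y^{(n)}$ for each level. For $X$ on
level $n$, set
\begin{equation}\label{step}
\psi(X+\ell_b)_b=\sum_a\,(L_{y^{(n)}})_{ba}\,\psi(X)_a .
\end{equation}
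I call the matrix applied at a vertex its \emph{coin}.

Iterating (\ref{step}) gives a sum over paths, each weighted by a product of
entries of (\ref{Ly}). The diagonal of (\ref{Ly}) vanishes, so the particle
turns at every vertex.

Each step is unitary, because it is an orthogonal matrix at each vertex
followed by a bijection of the pairs (vertex, link).

The rule (\ref{table}) is the choice
\begin{equation}\label{rule}
y^{(\rm even)}=u=(r,1,r^{-1})/\rho,\qquad
y^{(\rm odd)}=-u'=-(r^{-1},1,r)/\rho .
\end{equation}

\subsection{Two Steps.}

On waves $e^{ik\cdot x}$, motion along the links is the matrix
$Z=\exp(-i\sum_jh_jk_jV_j)$. Put $p_j=2h_jk_j$.

Two steps with coins $L_u$ and then $-L_y$ give
\[
W_{y,u}=-ZL_yZL_u .
\]
This expression is linear in $y$, and I use it for all $y\in{\bf R}^3$.

\begin{lemma}\label{two}
Let $|u|=1$, and put $a=(y_j\cos p_j)_j$ and $b=(y_j\sin p_j)_j$. Then
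\begin{equation}\label{W}
W_{y,u}=c_y+N_y,\qquad c_y=u\cdot a,\qquad
N_y=L_{u\times a}-i\,\alpha\cdot b .
\end{equation}
The matrix $N_y$ is skew-Hermitian and traceless, and
\begin{equation}\label{anti}
N_yN_z+N_zN_y=-2\,(y\cdot z-c_yc_z).
\end{equation}
\end{lemma}

\begin{proof}
Moving $L_j$ through $Z$ reverses the two $V$'s other than $V_j$. Since
$L_jV_j=R_j$,
\[
ZL_jZ=L_je^{-ip_jV_j}=L_j\cos p_j-iR_j\sin p_j .
\]
So $W_{y,u}=-L_aL_u+iR_bL_u$. The identity $-au=u\cdot a+u\times a$ gives
(\ref{W}).

Let $a',b'$ belong to $z$. By Chapter 2, the left side of (\ref{anti}) is
\[
-2\left[(u\times a)\cdot(u\times a')+b\cdot b'\right]
=-2\left[a\cdot a'+b\cdot b'-c_yc_z\right],
\]
and $a\cdot a'+b\cdot b'=y\cdot z$.

Finally, $L_{u\times a}$ is real and skew, and each $\alpha_j$ is Hermitian
and anticommutes with an invertible matrix. So $N_y$ is skew-Hermitian and
traceless.
\end{proof}

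Formula (\ref{W}) shows that two steps reach only the six displacements
$\pm2h_je_j$.

I will use the following fact twice. If a unitary $4\times4$ matrix $U$ has
$U+U^\dagger=2\cos\theta$ and real trace, then its eigenvalues are
$e^{i\theta}$ and $e^{-i\theta}$, each twice.

\section{Mass = Difference between Even and Odd Turns.}

By (\ref{rho}), $u\cdot u'=3/\rho^2=\cos2\eps m$. So the mass is the angle
between $u$ and $u'$, divided by $2\eps$.

\begin{theorem}\label{cone}
A wave $e^{i(k\cdot x-\omega t)}\chi$ on the even levels, with some
$\chi\ne0$, extends to a solution of (\ref{step}), (\ref{rule}) exactly when
(\ref{shell}) holds.

Every such wave can be labelled so that $|\omega|\le\pi/4\eps$ and
$|k_j|\le\pi/2h$. With this labelling,
\begin{equation}\label{bounds}
|\omega|\ge m,\qquad |k|\le\frac{\pi\,|\omega|}{2\sqrt{\cos2\eps m}} .
\end{equation}

There are exactly two polarizations $\chi$, and the surface (\ref{shell}) is
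smooth, except at the single point $\omega=0$, $k=0$ when $m=0$.
\end{theorem}

\begin{proof}
Two steps act by $W_{u',u}$. Each product $u_ju'_j$ equals
$\rho^{-2}=\frac13\cos2\eps m$, so $c_{u'}$ is the right side of
(\ref{shell}). By Lemma~\ref{two}, the eigenvalues are $e^{\pm i\theta}$,
each twice, with $\cos\theta=c_{u'}$. This proves (\ref{shell}).

The even levels are generated by $(2\eps,\pm2he_j)$. So the wave is unchanged
if $2\pi$ is added to one entry of $(2\eps\omega,p_1,p_2,p_3)$, or if $\pi$
is added to all four. Use these changes to get $|2\eps\omega|\le\pi/2$ and
$|p_j|\le\pi$.

Now rewrite (\ref{shell}) as
\[
\sin^2\eps\omega=\sin^2\eps m+\frac{\cos2\eps m}{3}\sum_j\sin^2hk_j .
\]
This gives $|\omega|\ge m$. The inequalities
$\sin^2\eps\omega\le\eps^2\omega^2$ and
$\sin^2hk_j\ge(2hk_j/\pi)^2$ give the other bound in (\ref{bounds}).

The two eigenvalues can coincide, and the $\omega$-derivative of
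(\ref{shell}) can vanish, only if $\sin2\eps\omega=0$. In the chosen range
this means $\omega=0$. Then (\ref{bounds}) forces $m=0$ and $k=0$.
\end{proof}

By the Fourier transform on level 0, these waves span all states. So low
energy forces low momentum, and there are no doublers or other extraneous
low-energy solutions.

There is also no second cone at high energy, which Gupta and Short would call
a pseudo-doubler. If $W_{u',u}$ were run on a full cubic lattice, one would
appear at $(\pi,\pi,\pi,\pi)$. It would come from a second copy of the
checkerboard that never meets the first. The HyperDiamond contains one copy,
just as Feynman's particle stays on squares of one color.

Levels 0 and 4 have the same spatial sites, so energy is defined modulo
$\pi/2\eps$. The two bands fill this range up to the mass gap, and they touch
at its edge, where $\sum_j\cos p_j=0$. Chapter 7 separates them.

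For $m=0$, (\ref{shell}) is the dispersion relation of the classical leapfrog
scheme for the wave equation at the Courant-Friedrichs-Lewy limit.

\section{Charge = Transport along Links.}

In this chapter $u_*=(1,1,1)/\sqrt3$, $J=L_{u_*}$, and $\alpha_j=-JR_j$.

\subsection{Gauge and Higgs Fields.}

Let each amplitude take values in an internal space ${\bf C}^f$. Let
$D_\mu=\partial_\mu+A_\mu$, with $A_\mu$ smooth and skew-Hermitian.

As in Wilson's lattice gauge theory, let motion along a link include parallel
transport along that link.

Let $G(\eps,X)$ be unitary on ${\bf C}^4\otimes{\bf C}^f$ and smooth in
$(\eps,X)$, with $G(0,X)=J$. Use the coins
\begin{equation}\label{coins}
G(\eps,X)\ \text{ on even levels},\qquad
G(-\eps,X)^{-1}\ \text{ on odd levels},
\end{equation}
and put $K=J^{-1}\partial_\eps G|_{\eps=0}$.

The evolution is unitary. It is exactly gauge covariant when $G$ transforms
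by conjugation.

The rule (\ref{rule}) has this form. To see it, write $r=e^s$. Then
(\ref{rho}) becomes
\[
\sinh s=\sqrt{3/2}\;\frac{\sin\eps m}{\sqrt{\cos2\eps m}} .
\]
So $s$ is smooth and odd in $\eps m$, and reversing $\eps$ exchanges $u$ and
$u'$. Take $G=L_u$. Since $u=u_*+\eps m\,(1,0,-1)/\sqrt2+O(\eps^2)$,
\[
K=mL_w=-im\beta,\qquad w=(1,-2,1)/\sqrt6 .
\]

For a Higgs background, replace $m$ by a bounded smooth Hermitian matrix
$M(X)$. The three weights $u_j$ become commuting Hermitian matrices with
$\sum u_j^2=1$. So $G=\sum_jL_j\otimes u_j$ is unitary, and
$K=-i\beta\otimes M$.

Any other smooth skew-Hermitian $K$ is obtained from $G=Je^{\eps K}$.

\subsection{The Continuum Limit.}

For a continuum field $\Psi$, define its \emph{sample} $\Psi^{(n)}$ on level
$n$ as follows. Its component $a$ at $X$ is the value of $\Psi_a$ at the
midpoint $X-\ell_a/2$, transported to $X$.

Use the norm $\|\psi\|^2=16h^3\sum_x|\psi(x)|^2$, where $16h^3$ is the volume
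per site.

\begin{theorem}\label{limit}
Let $\Psi$ be a smooth solution of
\begin{equation}\label{dirac}
D_0\Psi+\sum_j\alpha_jD_j\Psi=K\Psi
\end{equation}
for $-1<t<t_1+1$, vanishing outside a fixed ball in space. Let $\psi^{(n)}$
be the path sum with coins (\ref{coins}) and $\psi^{(0)}=\Psi^{(0)}$. Then
there is a constant $C$ such that, for all small $\eps$,
\[
\|\psi^{(n)}-\Psi^{(n)}\|\le C\eps^2
\qquad\text{for even $n$ with } 0\le n\eps\le t_1 .
\]
\end{theorem}

For $K=-i\beta\otimes M$, (\ref{dirac}) is the Dirac equation with mass
matrix $M$. The proof uses the symmetry of Strang splitting.

\begin{proof}
Let $T(\sigma)$ act on fields over spacetime by transporting component $a$
through the vector $\sigma(1,\sqrt3\,v_a)$. It is a one-parameter group with
\[
T'(0)=-{\cal V},\qquad {\cal V}=D_0+\sqrt3\sum_jV_jD_j .
\]
Sampling is $T(\eps/2)$ followed by restriction to a level. Two lattice steps
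are given by $T(\eps)G(-\eps)^{-1}T(\eps)G(\eps)$.

Define
\[
E(\eps)=T(\eps/2)\,G(-\eps)^{-1}\,T(\eps)\,G(\eps)\,T(\eps/2).
\]
Two steps applied to $\Psi^{(n)}$ then give the sample of $E(\eps)\Psi$ on
level $n+2$.

On smooth fields, Taylor's formula gives
$E(\eps)=1+\eps E_1+\eps^2E_2+O(\eps^3)$, where $E_1$ and $E_2$ are
differential operators. By (\ref{avg}) with $u=u_*$,
\[
E_1=-{\cal V}-J^{-1}{\cal V}J+2K=-2\Big(D_0+\sum_j\alpha_jD_j-K\Big).
\]

The factors of $E(-\eps)E(\eps)$ cancel in pairs from the middle, so this
product is 1. Its $\eps^2$ coefficient gives $E_2=\frac12E_1^2$.

Hence $E_1\Psi=E_2\Psi=0$. So $E(\eps)\Psi-\Psi$ is uniformly $O(\eps^3)$
near $0\le t\le t_1$, and it vanishes outside a bounded region of space. The
norm of its sample on each level is therefore $O(\eps^3)$.

The lattice evolution is unitary, so these errors at most add. There are at
most $t_1/2\eps$ double steps.
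\end{proof}

With $f=1$ and no gauge field, all weights are real. Real amplitudes then
describe one Majorana fermion, and complex amplitudes one Dirac fermion.

\section{Six Neighbors = HyperDiamond.}

So far the lattice has been assumed. This chapter derives it.

Consider any translation-invariant walk of finite range,
\[
W(k)=\sum_{v\in S}A_v\,e^{-ik\cdot v},
\]
where $S\subset{\bf R}^3$ is finite and the $A_v$ are nonzero $N\times N$
matrices.

Call it a \emph{Dirac walk} with time step $\tau>0$ if $W(k)$ is unitary for
all $k\in{\bf R}^3$ and
\begin{equation}\label{def}
W(k)=1-i\tau\,k\cdot\alpha+O(|k|^2),
\end{equation}
for some anticommuting Hermitian matrices $\alpha_1,\alpha_2,\alpha_3$ with
square 1.

This says that all $N$ components take part in the relativistic limit. It
includes Weyl walks, with $N=2$. A massive walk is included by setting its
mass to zero. No symmetry of $S$ is assumed.

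\begin{theorem}\label{six}
Every Dirac walk has $|S|\ge6$.

If $|S|=6$, then $N$ is a multiple of 4, and in suitable orthonormal axes
\[
S=\{\pm(\tau/u_j)\,e_j\},\qquad u_j>0,\qquad u_1^2+u_2^2+u_3^2=1 .
\]

If also $N=4$, the axes can be oriented so that $W$ is, up to a constant
unitary change of basis, the two-step checkerboard $W_{u,u}$ with
$\eps=\tau/2$ and $h_j=\eps/u_j$.
\end{theorem}

\subsection{Two Obstructions.}

Let $E\subset{\bf R}^3$ be a subspace of dimension at least 2. For $k\in E$,
collect terms to write $W(k)=\sum_z\bar A_ze^{-ik\cdot z}$, where $z$ runs
over the orthogonal projection of $S$ to $E$.

\begin{lemma}\label{lonely}
Let $z_0$ be a projected point. Suppose that, for every other projected point
$z$, the difference $z-z_0$ is the difference of no other ordered pair of
projected points. Then $\bar A_{z_0}=0$.
\end{lemma}

\begin{proof}
Put $P=\bar A_{z_0}$. The coefficient of $e^{-ik\cdot(z-z_0)}$ in
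$WW^\dagger=1$ gives $\bar A_zP^\dagger=0$ for $z\ne z_0$. So
$W(k)P^\dagger=e^{-ik\cdot z_0}PP^\dagger$.

At $k=0$ this gives $PP^\dagger=P^\dagger$. By (\ref{def}), every nonzero
vector in the range of $P^\dagger$ is then an eigenvector of $k\cdot\alpha$
for all $k\in E$.

Two orthogonal unit vectors of $E$ give two anticommuting invertible
matrices, and these have no common eigenvector. So $P=0$.
\end{proof}

\begin{lemma}\label{plane}
$S$ does not lie in a plane, or in the union of a plane and a line parallel
to it.
\end{lemma}

\begin{proof}
Suppose it does. In the first case, choose any line in the plane. Let $E$ be
orthogonal to the line.

The plane projects to a line in $E$, and the given line projects to a point.
If that point is off the projected plane, it satisfies the hypothesis of
Lemma~\ref{lonely}, so its coefficient vanishes.

Let $\nu\in E$ be a unit normal of the plane. Then $W(\sigma\nu)$ is a scalar
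multiple of $W(0)=1$ for all real $\sigma$. So $\nu\cdot\alpha$ is a scalar.
This is impossible, since it is nonzero and anticommutes with an invertible
matrix.
\end{proof}

\subsection{The Octahedron.}

I now prove Theorem~\ref{six}.

By Lemma~\ref{plane}, $S$ spans ${\bf R}^3$ affinely. So its affine relations
form a space of dimension $|S|-4$.

By Lemma~\ref{lonely} with $E={\bf R}^3$, every point of $S$ occurs in an
equality between the differences of two ordered pairs. Such an equality is a
nonzero affine relation of one of two kinds:
\[
a+b=2c\quad\text{(three collinear points)},\qquad
a+d=b+c\quad\text{(four coplanar points)}.
\]

If $|S|\le5$, all relations are proportional, so at most four points occur in
them. If $|S|=4$ there is no nonzero relation at all. Therefore $|S|\ge6$.

Let $|S|=6$. Choose two independent relations of these kinds. They span all
relations, so together they involve all six points. There are three cases.

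\emph{Both involve three points.} Then $S$ lies on two lines. This
contradicts Lemma~\ref{plane}, since some plane through the first line is
parallel to the second.

\emph{One involves three points and the other four.} They share one point
$a$. Write the second as $a-b=c-d$. Take a plane through $b$ and the three
collinear points. The line $cd$ is parallel to it, which again contradicts
Lemma~\ref{plane}.

\emph{Both involve four points.} They share two points $a,b$. Suppose that
$a$ and $b$ are on opposite sides of one of the two equations. That equation
reads $a-b=c-d$, so the line $cd$ is parallel to a plane through the four
points of the other equation. This contradicts Lemma~\ref{plane}.

What remains is $a+b=c+d=e+f$. Hence
\[
S=\{o\pm d_1,\ o\pm d_2,\ o\pm d_3\}
\]
with $d_1,d_2,d_3$ linearly independent.

\subsection{The Matrices.}

Put $p_j=k\cdot d_j$, and write
\[
W=e^{-ik\cdot o}\sum_j(X_j\cos p_j+Y_j\sin p_j).
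\]

The $p_j$ are independent variables. Comparing Fourier coefficients in
$W^\dagger W=1$ gives
\begin{equation}\label{HR}
P^\dagger Q+Q^\dagger P=0
\end{equation}
for any two different members $P,Q$ of the list $X_1,X_2,X_3,Y_1,Y_2,Y_3$. It
also gives
\[
X_j^\dagger X_j=Y_j^\dagger Y_j,\qquad \sum_jX_j^\dagger X_j=1 .
\]
These are relations of Hurwitz-Radon type.

Let $d_j^*$ be the dual basis, and put $o_j=d_j^*\cdot o$. Condition
(\ref{def}) says
\[
\sum_jX_j=1,\qquad iY_j=\tau\,d_j^*\cdot\alpha-o_j .
\]
For $j\ne l$, (\ref{HR}) applied to $Y_j$ and $Y_l$ becomes
\[
\tau^2\,d_j^*\cdot d_l^*+o_jo_l-\tau\,(o_jd_l^*+o_ld_j^*)\cdot\alpha=0 .
\]

The matrices $1,\alpha_1,\alpha_2,\alpha_3$ are linearly independent. So
$o=0$, and the $d_j$ are mutually orthogonal. Take the axes along them, and
put $u_j=\tau/|d_j|$. Then
\[
Y_j=-iu_j\alpha_j,\qquad X_j^\dagger X_j=u_j^2,\qquad \sum_ju_j^2=1 .
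\]

For $z\in{\bf R}^3$ define $\Gamma(z)=\sum_jz_jX_j/u_j$. Then $\Gamma(u)=1$,
and
\[
\Gamma(z)^\dagger\Gamma(z')+\Gamma(z')^\dagger\Gamma(z)=2\,z\cdot z' .
\]
Taking $z'=u$ shows that $\Gamma(z)$ is skew-Hermitian for $z\perp u$. By
(\ref{HR}), such a $\Gamma(z)$ anticommutes with each $\alpha_j$.

Let $z_1,z_2$ be an orthonormal basis of $u^\perp$. Then
\[
\alpha_1,\quad\alpha_2,\quad\alpha_3,\quad i\Gamma(z_1),\quad i\Gamma(z_2)
\]
are five anticommuting Hermitian matrices with square 1.

The complex Clifford algebra on five generators is
$M_4({\bf C})\oplus M_4({\bf C})$. So $N$ is a multiple of 4.

For $N=4$ there are two unitary equivalence classes, distinguished by the
sign of the product of the five matrices. Reversing one axis changes the sign
of one $\alpha_j$, and so exchanges the two classes.

The five matrices determine the walk, because
\[
W=u\cdot a+\Gamma\big(a-(u\cdot a)u\big)-i\,\alpha\cdot b,
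\]
where $a=(u_j\cos p_j)_j$ and $b=(u_j\sin p_j)_j$.

By (\ref{W}), $W_{u,u}$ has this form, with $\Gamma(z)=L_{u\times z}$ on
$u^\perp$. So $W$ is equivalent to $W_{u,u}$ for a suitable orientation of
the axes. \qed

\subsection{Consequences.}

The spacetime lattice of a six-site Dirac walk is generated by
$(\tau,\pm d_j)$. It is therefore $D_4$, the even half of the HyperDiamond.
For $N=4$, the factorization $W_{u,u}=-ZL_uZL_u$ supplies the odd half.

If the three axes have equal length, then $u=u_*$, and we recover
(\ref{table}) with $m=0$.

For every $u$ with positive components, $c_u=\sum_ju_j^2\cos p_j$ equals
$\pm1$ only at $p=0$ and $p=(\pi,\pi,\pi)$. These label the same wave. So a
smallest Dirac walk automatically has a single cone.

A single step along four links is never a Dirac walk, and a two-component
Weyl walk needs at least seven sites.

\section{Narrow Energy Bands.}

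Gupta and Short argue (arXiv:2412.03466) that modes near the edge of the
energy zone can destabilize the Dirac vacuum once interactions are added. In
arXiv:2601.15885 they narrow the band with two oppositely tilted shifts. I
borrow the idea of opposite tilts.

Choose a unit vector $u$ with positive components, a unit vector $w\perp u$,
and an angle $0<\eta<\pi/2$. For small $\eps$ put
\begin{gather*}
u'=u\cos\delta+(w\times u)\sin\delta,\qquad
\cos\eta\,\sin\delta=\sin2\eps m,\qquad 0\le\delta<\pi/2,\\
y_\pm=u'\cos\eta\pm w\sin\eta,\qquad h_j=\frac{\eps}{u_j\cos\eta}.
\end{gather*}
The $y_\pm$ are unit vectors, and $u\times u'=w\sin\delta$.

In (\ref{step}), repeat the sequence $u,\,-y_+,\,u,\,-y_-$. One period is
\[
F=W_{y_-,u}\,W_{y_+,u}.
\]
This is a unitary four-component walk on the face-centered cubic lattice of
level 0. Its momenta $p$ are defined modulo $2\pi$ in each entry and modulo
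$(\pi,\pi,\pi)$.

\begin{theorem}\label{band}
Given $\theta_0>0$, one can choose $u,w,\eta$ so that the following hold for
all small $\eps$.

(a) The eigenvalues of $F$ are $e^{\pm4i\eps\omega}$, each twice, with
$0\le4\eps\omega<\theta_0$.

(b) Every momentum has a label $k$ for which $\omega\ge m$ and
$|k|\le\pi\omega/\sqrt{\cos\delta}$.

(c) There is a Dirac Hamiltonian $H(k)$ of mass $m$ such that
\[
\|F^n-e^{-4in\eps H}\|\le Cn\eps^2(1+|k|^2).
\]
\end{theorem}

\begin{proof}
(a) Write $c=c_{u'}=\sum u_ju'_j\cos p_j$ and $d=c_w=\sum u_jw_j\cos p_j$.
Then $c_{y_\pm}=c\cos\eta\pm d\sin\eta$, and $y_+\cdot y_-=\cos2\eta$.

By Lemma~\ref{two}, $F$ has real trace, and
$F+F^\dagger=4c_{y_+}c_{y_-}-2\cos2\eta$. So the eigenvalues come in the
stated pairs, with $0\le4\eps\omega\le\pi$ and
\begin{equation}\label{narrow}
\sin^22\eps\omega=(1-c^2)\cos^2\eta+d^2\sin^2\eta .
\end{equation}

Take $w=(1,-1,0)/\sqrt2$ and $u=(\sigma,\sigma,\sqrt{1-2\sigma^2})$. Then
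$d^2\le2\sigma^2$, so (\ref{narrow}) is at most $\cos^2\eta+2\sigma^2$. Choose
$\sigma$ and $\cos\eta$ small enough.

(b) Adding $(\pi,\pi,\pi)$ to $p$ reverses the sign of $c$. So we may take
$c\ge0$ and $|p_j|\le\pi$. For small $\eps$ we have $u_ju'_j\ge u_j^2/2$, and
hence
\[
\cos\delta-c=2\sum_ju_ju'_j\sin^2(p_j/2)\ge\pi^{-2}\sum_ju_j^2p_j^2 .
\]
Now use $1-c^2=\sin^2\delta+(\cos\delta-c)(\cos\delta+c)$ and
$u_jp_j\cos\eta=2\eps k_j$ in (\ref{narrow}). This gives
\[
\sin^22\eps\omega\ge\sin^22\eps m+4\pi^{-2}\eps^2|k|^2\cos\delta ,
\]
and (b) follows.

(c) Write $\simeq$ for equality up to $O(\eps^2(1+|k|^2))$. The errors are
uniform in $k$, because $F$ has bounded second derivatives in $(\delta,p)$.

Put $H_0=\alpha\cdot k+m\beta$, with $\beta=iL_w$, and put
$Y=L_{u\times w}$. Lemma~\ref{two} gives
\[
c\simeq1,\qquad d\simeq0,\qquad N_{u'}\cos\eta\simeq-2i\eps H_0,\qquad
N_w=Y+O(|p|).
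\]
By (\ref{anti}), $W_{w,u}^2\simeq-1$ and $N_{u'}N_w+N_wN_{u'}\simeq0$.
Therefore
\begin{align*}
F&=W_{u',u}^2\cos^2\eta-W_{w,u}^2\sin^2\eta+[N_{u'},N_w]\cos\eta\sin\eta\\
&\simeq1+2N_{u'}\cos\eta\,(\cos\eta+Y\sin\eta)\\
&\simeq1-4i\eps H_0e^{\eta Y}.
\end{align*}

$Y$ anticommutes with $H_0$. So
$H=H_0e^{\eta Y}=e^{-\eta Y/2}H_0e^{\eta Y/2}$ is a Dirac Hamiltonian of mass
$m$, and $F\simeq e^{-4i\eps H}$. Both sides are unitary, so the errors of
$n$ periods at most add.
\end{proof}

This walk has a narrow band, no doublers, no pseudo-doublers, and none of the
extraneous low-energy solutions that remain in the walks of Gupta and Short.
The cost is a stretched lattice with faster links.

The theorem concerns the free spectrum. I make no claim about an interacting
vacuum.

\appendix

\section{Errata for the Earlier Checkerboard.}

In Chapter 7 of hep-ph/9708379, going straight has weight 1, and a turn has a
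quaternion weight of size $O(m\eps)$.

So the coin is $1+\eps B$ for a constant matrix $B$. Let $h=\kappa\eps$ and
$n\eps\to t$. At each fixed $k$,
\[
\big(Z\,(1+\eps B)\big)^n\ \longrightarrow\
\exp\big(t\,(B-i\kappa\,k\cdot V)\big).
\]

The velocity matrices $V_j$ of this limit commute, while those of the Dirac
equation anticommute. So the limit is not the Dirac equation, whatever
quaternions are assigned to the turns.

That paper also takes the links to be null. Foster and Jacobson pointed out
that this violates the Courant condition.

The idea of labelling turns by quaternion units is Smith's, and it survives.
If a turn from link $a$ to link $b$ has type $j$, then
$e_je_a=(L_j)_{ba}\,e_b$. So the ordered product of the units $e_j$ along a
path is $\pm e_{\rm last}\,e_{\rm first}^{-1}$, and this sign is the product
of the signs in (\ref{Ly}) along the path.

Three changes lead from his rule to (\ref{table}): the links are made three
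times as fast as light, the turn is made compulsory, and the mass is moved
into the difference between even and odd turns.

\end{document}
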